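\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hW}{\widetilde{\mathcal{W}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\vecx}{\boldsymbol{x}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumsh}{\sideset{}{^\sharp}\sum}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
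\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $n$-level density theorem]{A short proof of the
$n$-level density theorem for primitive Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandee and Lee proved, under the Generalized Riemann Hypothesis, that the
$n$-level density of the low-lying zeros of primitive Dirichlet $L$-functions
agrees with the unitary prediction when the Fourier transform of the test
function has total support less than $4$. We give a short proof of their
theorem. A positivity argument removes the small primes, and a generating
function collects all off-diagonal terms into one Euler product. After a switch
of divisors, the average of this product is seen to consist of the first two
terms of the Borodin--Okounkov expansion of the sine-kernel determinant. No
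combinatorial matching, large sieve inequality or ratios theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Montgomery's theorem on pair correlation \cite{Montgomery} gave the first
evidence that the zeros of the Riemann zeta function are spaced like the
eigenvalues of a large random unitary matrix. For $n$-tuples of zeros the
predicted density is
\[
W^{(n)}(\vecx)=\det\left(\frac{\sin\pi(x_j-x_k)}{\pi(x_j-x_k)}\right)_{1\le j,k\le n},
\]
and Rudnick and Sarnak \cite{RS} confirmed it for test functions whose Fourier
transform is supported in $\sum|u_j|<2$. Only diagonal terms matter in that
range. Even so, a combinatorial argument was needed to recognize $W^{(n)}$ in
the answer. Conrey and Snaith \cite{CS1,CS2} later found another way to make
this identification, based on averages of ratios of characteristic polynomials.

Katz and Sarnak \cite{KS} conjectured similar laws for the low-lying zeros in a
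family of $L$-functions. For Dirichlet characters, an average over the modulus
doubles the accessible range, and off-diagonal terms then enter the main term.
\"Ozl\"uk \cite{Ozluk} carried this out for pairs of zeros. Chandee, Lee, Liu
and Radziwi\l\l{} \cite{CLLR} did so for primitive characters, by means of the
asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. Chandee
and Lee \cite{CL} then treated every $n$.

To state their result, assume the Generalized Riemann Hypothesis (GRH) for all
primitive Dirichlet $L$-functions, including $\zeta(s)$. Let
$\frac12+i\gamma_j^\chi$ be the nontrivial zeros of $L(s,\chi)$, listed with
multiplicity. Let $\W$ be a smooth function supported in $[1,2]$ with
$\int\W\neq0$, and put $\U=(\log Q)/2\pi$. Define
\begin{align*}
\mathcal L_1(f,\W,Q)&=\int_\R\sum_q\frac{\W(q/Q)}{\varphi(q)}
\sumstar_{\chi\bmod q}\ \sumsh_{j_1,\dots,j_n}
f\big(\U(\gamma_{j_1}^\chi-t),\dots,\U(\gamma_{j_n}^\chi-t)\big)e^{-t^2}dt,\\
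D(\W,Q)&=\sqrt\pi\sum_q\W(q/Q)\frac{\varphi^*(q)}{\varphi(q)}.
\end{align*}
Here $*$ restricts to the $\varphi^*(q)$ primitive characters and $\sharp$
restricts to distinct indices. We write
$\hat f(u)=\int_\R f(x)e^{2\pi ixu}dx$.

\begin{theorem}[Chandee and Lee]\label{thm:main}
Assume GRH. Let $f(\vecx)=f_1(x_1)\cdots f_n(x_n)$, where each $f_j$ is a
Schwartz function, $\hat f_j$ is supported in $[-\eta_j,\eta_j]$, and
$\eta:=\eta_1+\dots+\eta_n<4$. Then
\[
\lim_{Q\to\infty}\frac{\mathcal L_1(f,\W,Q)}{D(\W,Q)}
=\int_{\R^n}f(\vecx)W^{(n)}(\vecx)\,d\vecx .
\]
\end{theorem}

The rapid decay of $f_j$ and the condition $\int\W\ne0$ are implicit in
\cite{CL}, and Remark \ref{rem:general} relaxes the former. We do not need the
$f_j$ to be even or real.

The proof in \cite{CL} is the only one we know of. It uses M\"obius inversion
over set partitions repeatedly, and it truncates the Dirichlet polynomials so
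that the large sieve applies. To extract the off-diagonal term it splits each
sum over primes into four pieces, which leads to a sum of integrals indexed by
six sets. The formula of Conrey and Snaith is then expanded until it takes the
same shape. Recent work stays with these tools. Basak and Chandee \cite{BC}
combine the asymptotic large sieve with that formula to study correlation
surfaces, and Bendel et al.\ \cite{Bendel} derive from it the moments of traces
of unitary matrices in the range corresponding to $\eta<4$.

Our aim is to prove Theorem \ref{thm:main} without those steps. The argument
rests on four observations.
\begin{enumerate}
\item Since the $\gamma_j^\chi$ are real, a sum over zeros is dominated by sums
whose test functions have very small Fourier support. Its moments are therefore
bounded, however long its Dirichlet polynomial may be. H\"older's inequality
then removes the gamma factor, the prime powers and all primes up to $Q^\delta$.
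\item In a ring with nilpotent variables, the sum over distinct zeros is an
exponential. The diagonal terms come out of it as a factor $e^{V}$, and what
remains is one Euler product.
\item A principal character twisted by $m^{i\tau}$ with $|\tau|$ large is as
harmless as a non-principal character. Once these twists are discarded, the
large principal terms cancel separately for each pair of integers. The surviving
term is found by dominated convergence, with no lower order terms in any sum
over primes.
\item The answer arrives in the form $e^{V}(1-B)$. The Borodin--Okounkov
identity expresses the random matrix side as $e^V\det(I-\sH)$ with $\tr\sH=B$,
and the higher terms of this determinant vanish when $\eta<4$.
\end{enumerate}

Several ingredients are borrowed. The switch to the complementary divisor goes
back to Hooley \cite{Hooley} and is the basis of \cite{CIS}. We arrange it as in
\cite{CLLR,CL}, where Lemmas \ref{lem:D} and \ref{lem:Z}, the cancellation of a
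simple pole and the role of a double pole already appear. Lemma
\ref{lem:moments}(a) is the usual orthogonality argument (see Hughes and Rudnick
\cite{HR}), and Rodgers \cite{Rodgers} used band-limited majorants for the zeta
function much as we do in Lemma \ref{lem:moments}(b). Generating functionals are
standard in the theory of point processes, and the removal of $e^V$ is a form of
Wick ordering. The determinant identity is due to Geronimo and Case \cite{GC}
and Borodin and Okounkov \cite{BO}, and its continuous version to Basor and Chen
\cite{BasorChen}. Our proof of it follows Basor and Widom \cite{BW} and
B\"ottcher \cite{Bottcher}. All of these steps are proved below. We quote only
the explicit formula, textbook estimates for primes, $\zeta$ and $L'/L$, and
general properties of Fredholm determinants.

Section \ref{sec:setup} sets up the generating function and Section
\ref{sec:lemmas} collects the lemmas. The diagonal and off-diagonal terms are
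computed in Sections \ref{sec:diag} and \ref{sec:off}. Section \ref{sec:RMT}
treats the random matrix side and completes the proof.

\section{Initial setup}\label{sec:setup}

Throughout, $Q$ is large, $\ell=\log Q$, $u_m=(\log m)/\ell$, and
$\hW(s)=\int_0^\infty\W(x)x^{s-1}dx$. The function $\hW$ is entire and decays
rapidly in vertical strips. Implied constants may depend on $n$, $\eta$, $\W$
and the test functions. For a quantity $Y=Y(\chi,t)$ and a function $F$ on $\R$,
put
\[
\E\,Y=\frac1{D(\W,Q)}\int_\R\sum_q\frac{\W(q/Q)}{\varphi(q)}
\sumstar_{\chi\bmod q}Y\,e^{-t^2}dt,
\qquad
N(F)=\sum_jF\big(\U(\gamma_j^\chi-t)\big).
\]

We work in the commutative ring
\[
\cR=\C[\lambda_1,\dots,\lambda_n]/(\lambda_1^2,\dots,\lambda_n^2),
\]
which has the basis $\lambda_S=\prod_{j\in S}\lambda_j$, where
$S\subseteq\{1,\dots,n\}$. Limits and estimates in $\cR$ are understood
coefficientwise. On elements $y$ without constant term, $e^y$ and $\log(1+y)$
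are polynomials in $y$ of degree at most $n$.

Let $\eta_S=\sum_{j\in S}\eta_j$. We call
$g=\sum_{S\ne\emptyset}\lambda_Sg_S$ \emph{admissible} if each $g_S$ is a smooth
function supported in $[-\eta_S,\eta_S]$. Convolutions of admissible functions
are admissible. If $g_1,\dots,g_j$ are admissible, then
\begin{equation}\label{eq:support}
\text{the $\lambda_S$-coefficient of $g_1(y_1)\cdots g_j(y_j)$ vanishes
unless } |y_1|+\dots+|y_j|\le\eta_S .
\end{equation}
For $F$ with $\hat F$ admissible, define
\[
\Delta(F)=1+\sum_{j=1}^n\frac1{j!}\int_{\R^j}
\prod_{i=1}^j\big(e^{F(x_i)}-1\big)\,W^{(j)}(\vecx)\,d\vecx .
\]

\begin{proposition}\label{prop:main}
Assume GRH. If $\hat F$ is admissible, then $\E\,e^{N(F)}\to\Delta(F)$ as
$Q\to\infty$.
\end{proposition}

This implies Theorem \ref{thm:main}. Indeed, take
$F=\log(1+\lambda_1f_1+\dots+\lambda_nf_n)$. Its $\lambda_S$-coefficient is a
constant multiple of $\prod_{j\in S}f_j$, so $\hat F$ is admissible. We have
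\[
e^{N(F)}=\prod_j\Big(1+\sum_{i=1}^n\lambda_if_i\big(\U(\gamma_j^\chi-t)\big)\Big),
\]
so the coefficient of $\lambda_1\cdots\lambda_n$ in $\E\,e^{N(F)}$ is
$\mathcal L_1(f,\W,Q)/D(\W,Q)$. As $W^{(n)}$ is symmetric, the same coefficient
of $\Delta(F)$ is $\int fW^{(n)}$.

We shall compute both sides of Proposition \ref{prop:main} when $g=\hat F$
vanishes near $0$, and then approximate. For such $g$, define $G$ and the
admissible functions $\beta_\pm=\sum_{j\ge1}(\pm\sgn\cdot g)^{*j}/j!$, so that
\begin{equation}\label{eq:G}
G(s)=\int_\R\sgn(u)g(u)e^{su}du,\qquad
e^{\pm G(s)}=1+\int_\R\beta_\pm(u)e^{su}du .
\end{equation}
Both sides will turn out to equal $e^{V(g)}(1-B(g))$, where
\begin{equation}\label{eq:VB}
V(g)=\int_0^\infty u\,g(u)g(-u)\,du,\qquad
B(g)=\int_1^\infty(u-1)\beta_-(u)\beta_+(-u)\,du .
\end{equation}

\section{Preliminary lemmas}\label{sec:lemmas}

We measure errors in the norm given by
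\[
\|Y\|^{2n}=\frac1Q\int_\R\sum_{Q\le q\le2Q}\frac1{\varphi(q)}
\sumstar_{\chi\bmod q}|Y(\chi,t)|^{2n}e^{-t^2}dt .
\]
For a compactly supported function $g$ and any Dirichlet character $\psi$, put
\[
x_p(\psi,t)=-\frac{u_p}{\sqrt p}
\Big(g(u_p)\overline\psi(p)p^{it}+g(-u_p)\psi(p)p^{-it}\Big),
\qquad X(g)=\sum_px_p(\chi,t).
\]

\begin{lemma}\label{lem:squares}
Let $Y=\sum_{p\le Q^A}c_p\,p^{-1\pm2it}$, where $A$ is fixed and the
coefficients $c_p\ll u_p$ may depend on $\chi$ but not on $t$. Then $Y\ll1$ and
$\|Y\|=o(1)$.
\end{lemma}

\begin{proof}
Mertens' estimate gives $Y\ll1$. It also gives, for each $\chi$,
\[
\int_\R|Y|^2e^{-t^2}dt\ll\frac1{\ell^2}\sum_{p\le Q^A}\frac{\log p}{p}
\sum_{p'}\frac{\log p'}{p'}e^{-\log^2(p/p')}\ll\frac1\ell .
\]
Since $|Y|^{2n}\ll|Y|^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:explicit}
Assume GRH, and let $g=\hat F$ be smooth and compactly supported. Then
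$N(F)=X(g)+O(\log(2+|t|))$ for all real $t$ and all primitive $\chi$ modulo
$q\in[Q,2Q]$. Moreover,
\[
\|N(F)-g(0)-X(g)\|=o(1).
\]
\end{lemma}

\begin{proof}
With $\mathfrak a=(1-\chi(-1))/2$, the explicit formula \cite[\S5.5]{IK} reads
\begin{align*}
N(F)={}&\frac1{2\pi}\int_\R F\big(\U(y-t)\big)\left(\log\frac q\pi+
\Rep\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{\mathfrak a+iy}2\Big)\right)dy\\
&-\frac1\ell\sum_m\frac{\Lambda(m)}{\sqrt m}
\Big(g(u_m)\overline\chi(m)m^{it}+g(-u_m)\chi(m)m^{-it}\Big).
\end{align*}
By Stirling's formula the first term is $g(0)+O(\ell^{-1}\log(2+|t|))$. In the
second, the primes give $X(g)$, their squares are covered by Lemma
\ref{lem:squares}, and the higher powers give $O(1/\ell)$.
\end{proof}

\begin{lemma}\label{lem:moments}
\textup{(a)} If $g$ is supported in $[-\delta,\delta]$ with $\delta<1/n$, then
$\|X(g)\|\ll_n\delta\sup|g|$. The same bound holds if $t$ is shifted by any real
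number in the definition of $X(g)$.

\textup{(b)} Assume GRH. For every function $F$ on $\R$,
\[
\|N(F)\|\ll_n\|F\|_*:=\sum_{j\in\mathbb Z}\log(2+|j|)\sup_{[j,j+1]}|F| .
\]
\end{lemma}

\begin{proof}
(a) Since $Q^{n\delta}<q$, orthogonality gives
\[
\frac1{\varphi(q)}\sum_{\chi\bmod q}\Big|\sum_{p\le Q^\delta}c_p\chi(p)\Big|^{2n}
\le n!\,\Big(\sum_{p\le Q^\delta}|c_p|^2\Big)^n
\]
for any complex numbers $c_p$. Apply this for each $t$ to the two halves of
$X(g)$, and use $\sum_{p\le Q^\delta}u_p^2/p\ll\delta^2$.

(b) Fix a Schwartz function $F_0\ge0$ such that $F_0\ge1$ on $[0,1]$ and
$\hat F_0$ is supported in $(-1/n,1/n)$. For example, dilate $|\phi|^2$, where
$\hat\phi\in C_c^\infty$ and $\phi(0)=2$. Lemma \ref{lem:explicit} and part (a),
with $t+j/\U$ in place of $t$, give $\|N(F_0(\cdot-j))\|\ll\log(2+|j|)$. Now use
the triangle inequality and the bound
$|F(x)|\le\sum_jF_0(x-j)\sup_{[j,j+1]}|F|$, valid for real $x$.
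\end{proof}

The next two lemmas concern the weight $1/\varphi(q)$. We shall use the identity
\begin{equation}\label{eq:phi}
\frac{\varphi(d)}{\varphi(cd)}=\frac1{\varphi(c)}\prod_{p\mid(c,d)}\Big(1-\frac1p\Big)
=\frac1{\varphi(c)}\sum_{a\mid(c,d)}\frac{\mu(a)}a .
\end{equation}

\begin{lemma}\label{lem:D}
We have $D(\W,Q)\sim\sqrt\pi\,\mathfrak S\,\hW(1)Q$, where
\[
\mathfrak S=\sum_{c\ge1}\sum_{a\mid c}\frac{\mu(a)\mu(c)}{a^2c\,\varphi(c)}
=\prod_p\Big(1-\frac1{p^2}-\frac1{p^3}\Big)>0 .
\]
\end{lemma}

\begin{proof}
From $\varphi^*(q)=\sum_{cd=q}\mu(c)\varphi(d)$ and \eqref{eq:phi} we get
\[
D(\W,Q)=\sqrt\pi\sum_c\sum_{a\mid c}\frac{\mu(a)\mu(c)}{a\varphi(c)}
\sum_d\W\Big(\frac{acd}Q\Big).
\]
The inner sum is always $O(Q/ac)$, and for fixed $a,c$ it is asymptotic to
$\hW(1)Q/ac$. Apply dominated convergence.
\end{proof}

\begin{lemma}\label{lem:Z}
If $(a,M)=1$ and $\Rep w>1$, then
\[
Z_{a,M}(w):=\sum_{(b,M)=1}\frac{b^{1-w}}{\varphi(ab)}
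=Z_a(w)\prod_{p\mid M}\frac{1-p^{-w}}{1+p^{-w}/(p-1)},
\]
where $Z_a(w)=\zeta(w)\zeta(1+w)Y_a(w)$. The function $Y_a$ is holomorphic for
$\Rep w>-1/2$, it is bounded for $\Rep w\ge0$ uniformly in $a$, and
$Y_a(0)=1/a$.
\end{lemma}

\begin{proof}
The Euler factor of $\varphi(a)Z_{a,M}(w)$ at $p$ is $1$ if $p\mid M$, is
$(1-p^{-w})^{-1}$ if $p\mid a$, and is $(1-p^{-w})^{-1}(1+p^{-w}/(p-1))$
otherwise. This proves the identity with
\[
Y_a(w)=\frac1{\varphi(a)}\prod_{p\mid a}(1-p^{-1-w})
\prod_{p\nmid a}\Big(1+\frac{p^{-w}-p^{-2w}}{p(p-1)}\Big),
\]
and this product has the stated properties.
\end{proof}

\section{Extracting the diagonal contribution}\label{sec:diag}

Let $Y$ and $Y'$ take values in $\cR$ and have no constant term. The exponential
is then a polynomial of degree at most $n$, so Lemma \ref{lem:D} and H\"older's
inequality give
\begin{equation}\label{eq:holder}
\E\,e^{Y+Y'}-\E\,e^{Y}\ll\|Y'\|\,\big(1+\|Y\|+\|Y'\|\big)^{n-1}.
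\end{equation}
We first use this to remove the small primes. Fix a smooth function $\rho$ that
equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. If $g$ is admissible, then
so is
\[
g_\delta(u)=g(u)\big(1-\rho(u/\delta)\big),
\]
and $g_\delta$ vanishes on $[-\delta,\delta]$.

\begin{lemma}\label{lem:cut}
Assume GRH, and let $g=\hat F$ be admissible. Uniformly for $0<\delta<1/(2n)$,
\[
\limsup_{Q\to\infty}\big|\E\,e^{N(F)}-e^{g(0)}\,\E\,e^{X(g_\delta)}\big|\ll\delta .
\]
\end{lemma}

\begin{proof}
Take $Y=N(F)$ and $Y+Y'=g(0)+X(g_\delta)$ in \eqref{eq:holder}. Lemma
\ref{lem:moments}(b) gives $\|Y\|\ll1$. Lemmas \ref{lem:explicit} and
\ref{lem:moments}(a) give $\|Y'\|=\|X(g-g_\delta)\|+o(1)\ll\delta+o(1)$.
\end{proof}

From here to the end of Section \ref{sec:off}, $\delta>0$ is fixed and $g$ is an
admissible function vanishing on $[-\delta,\delta]$. Implied constants may
depend on $\delta$.

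\begin{lemma}\label{lem:wick}
Assume GRH. Then
\[
\E\prod_p\big(1+x_p(\chi,t)\big)=e^{-V(g)}\,\E\,e^{X(g)}+o(1).
\]
\end{lemma}

\begin{proof}
The logarithm of the product is $X(g)-\frac12\sum_px_p^2+O(\ell^{-3})$. Apart
from two sums covered by Lemma \ref{lem:squares}, the term $\frac12\sum_px_p^2$
equals
\[
\sum_{p\nmid q}\frac{u_p^2}{p}\,g(u_p)g(-u_p)=V(g)+o(1).
\]
Here we used Mertens' estimate, and the fact that the primes $p>Q^\delta$
dividing $q$ contribute $O(Q^{-\delta})$. Since $\|X(g)\|\ll1$ by Lemmas
\ref{lem:explicit} and \ref{lem:moments}(b), the result follows from
\eqref{eq:holder}.
\end{proof}

\section{Calculation of the off-diagonal contribution}\label{sec:off}

\begin{proposition}\label{prop:off}
Assume GRH. As $Q\to\infty$,
\[
\E\prod_p\big(1+x_p(\chi,t)\big)\to1-B(g).
\]
\end{proposition}

The proof has three steps. We remove the condition of primitivity, switch
divisors to reach a double integral, and take the limit inside that integral.
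Put
\begin{equation}\label{eq:T}
\theta=\tfrac1{20}\min(\delta,4-\eta),\qquad T=Q^\theta,
\qquad\text{so that}\quad Q^{\eta/2-1}\le Q/T^{10}.
\end{equation}
Define coefficients $\alpha(k,m)\in\cR$ by expanding the finite product
\begin{equation}\label{eq:P}
\cP(\psi;s,\tau):=\prod_p\big(1+p^{s/2}x_p(\psi,\tau)\big)-1
=\sum_{k,m}\alpha(k,m)\overline\psi(k)\psi(m)(km)^{(s-1)/2}e^{i\tau v}.
\end{equation}
Here and below $v=\log(k/m)$. We have $\alpha(k,m)\ll1$. By \eqref{eq:support},
$\alpha(k,m)=0$ unless $1<km\le Q^\eta$ and $km$ is a product of at most $n$
distinct primes, all larger than $Q^\delta$. In particular $k\ne m$, $(k,m)=1$,
and $km$ is coprime to every positive integer up to $T$. Also
\begin{equation}\label{eq:trivial}
\sum_{k,m}\frac{|\alpha(k,m)|}{\sqrt{km}}\ll Q^{\eta/2}.
\end{equation}

\begin{lemma}\label{lem:GRH}
Let $\psi$ be a character modulo $d$, let $\tau$ be real, and let
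$0\le\sigma=\Rep s\le2$. If $\psi$ is non-principal, or if $|\tau|\ge T$, then
\[
\cP(\psi;s,\tau)\ll Q^{\eta\sigma/2}(1+|s|)^{O(1)}\log^n\big(d(2+|\tau|)\big).
\]
\end{lemma}

\begin{proof}
It suffices to bound the $\lambda_S$-coefficient of $\log(1+\cP)$ by
\[
Q^{\eta_S\sigma/2}(1+|s|)^{O(1)}\log\big(d(2+|\tau|)\big),
\]
because the exponents $\eta_S$ add when we exponentiate. For $j\ge2$, the
$\lambda_S$-coefficient of $\sum_p(p^{s/2}x_p)^j$ involves only primes with
$p^j\le Q^{\eta_S}$, by \eqref{eq:support}. It is therefore
$O(Q^{\eta_S\sigma/2})$. For $j=1$ we may insert the prime powers at the same
cost. This leaves two sums of the form
\[
\frac1\ell\sum_m\Lambda(m)\psi'(m)m^{\omega-1/2}h(u_m)
=-\frac1{2\pi i}\int_{(1)}\frac{L'}{L}\Big(\frac12+z,\psi'\Big)
H\big(\ell(z+\omega)\big)\,dz .
\]
Here $\psi'$ is $\psi$ or $\overline\psi$, $\omega=s/2\pm i\tau$, and $h$ is a
fixed smooth function supported in $[\delta,\eta_S]$. Its transform satisfies
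\[
H(z):=\int_\R h(u)e^{zu}du\ll_Ae^{\eta_S\Rep z}(1+|z|)^{-A}\qquad(\Rep z\ge0).
\]
Move the contour to $\Rep z=1/\ell$. On that line GRH gives
$L'/L\ll\ell\log(d(2+|z|))$; see \cite[Proposition 5.7]{IK}, noting that missing
Euler factors contribute $O(\log d)$. The new integral is thus
$\ll Q^{\eta_S\sigma/2}\log(d(2+|\omega|))$. If $\psi$ is principal, we also
cross a pole at $z=1/2$. In that case $|\tau|\ge T$, so the pole contributes
\[
H\big(\ell(\tfrac12+\omega)\big)\ll Q^6(1+|\Imp\omega|)^{-A}
\le Q^6T^{-A}(1+|s|)^A,
\]
and we take $A=6/\theta$.
\end{proof}

\subsection{Removing the condition of primitivity}
The average in Proposition \ref{prop:off} equals $1+\sqrt\pi\,\cS/D(\W,Q)$,
where
\begin{align*}
\cS&=\sum_q\frac{\W(q/Q)}{\varphi(q)}\sumstar_{\chi\bmod q}\cA(\chi),\\
\cA(\psi)&=\frac1{\sqrt\pi}\int_\R\cP(\psi;0,t)e^{-t^2}dt
=\sum_{k,m}\frac{\alpha(k,m)}{\sqrt{km}}\,\overline\psi(k)\psi(m)e^{-v^2/4}.
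\end{align*}
Write $\psi_0$ for a principal character, and $\psi^{(q)}$ for the character
modulo $q$ induced by $\psi$. For $q>1$ we have
\[
\sumstar_{\chi\bmod q}\cA(\chi)=\sum_{cd=q}\mu(c)
\sum_{\substack{\psi\bmod d\\ \psi\ne\psi_0}}\cA(\psi^{(q)}),
\]
since a character of conductor $q'>1$ occurs on the right with weight
$\sum_{c\mid q/q'}\mu(c)$. By Lemma \ref{lem:GRH},
$\cA(\psi^{(q)})\ll\ell^n$. Hence the terms with $c>T$ contribute
$\ll Q\ell^n\sum_{c>T}1/(c\varphi(c))=o(Q)$ to $\cS$. For $c\le T$ we have
$\cA(\psi^{(q)})=\cA(\psi)$, because $(c,km)=1$. By \eqref{eq:phi}, it follows
that
\begin{equation}\label{eq:S}
\cS=\sum_{c\le T}\sum_{a\mid c}\frac{\mu(a)\mu(c)}{a\varphi(c)}\,\cS(a,c)+o(Q),
\qquad
\cS(a,c)=\sum_d\frac{\W(acd/Q)}{\varphi(ad)}
\sum_{\substack{\psi\bmod ad\\ \psi\ne\psi_0}}\cA(\psi).
\end{equation}

\subsection{Evaluating \texorpdfstring{$\cS(a,c)$}{S(a,c)}}
Since $|k-m|=\sqrt{km}\,|2\sinh(v/2)|$, the variables $k$ and $m$ will be
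separated by the Fourier transform
\[
K(s,\tau)=\int_\R e^{-y^2/4}\,|2\sinh(y/2)|^se^{-i\tau y}dy .
\]
It is holomorphic for $\Rep s>-1$ and bounded on closed vertical strips there,
and $K(0,\tau)=2\sqrt\pi e^{-\tau^2}$. When $\Rep s=1+\theta$, the function
$e^{-y^2/4}|2\sinh(y/2)|^s$ has an absolutely continuous derivative, and two
integrations by parts give
\begin{equation}\label{eq:K1}
K(s,\tau)\ll\frac{|s|^2}{1+\tau^2}\qquad(\Rep s=1+\theta).
\end{equation}
For $\Rep w>0$, one integration by parts gives
\[
wK(w-1,\tau)=-2\int_0^\infty\big(2\sinh(y/2)\big)^w\,
\frac{d}{dy}\bigg(\frac{e^{-y^2/4}\cos\tau y}{\cosh(y/2)}\bigg)dy .
\]
Therefore, in the strip $0<\Rep w\le1$,
\begin{equation}\label{eq:K2}
wK(w-1,\tau)\ll1+|\tau|,\qquad\text{and}\qquad
wK(w-1,\tau)\to2\quad\text{as }(w,\tau)\to(0,0).
\end{equation}

\begin{lemma}\label{lem:switch}
For $a\mid c$ and $c\le T$ we have $\cS(a,c)=(Q/c)\,\cI(a,c)+O(Q/T^7)$, where
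\begin{align*}
\cI(a,c)&=\frac1{2\pi i}\int_{(1/\ell)}\frac1{2\pi}\int_{-T}^T
\hW(1-w)\Big(\frac cQ\Big)^wZ_a(w)K(w-1,\tau)\Pi(w,\tau)\,d\tau\,dw,\\
\Pi(w,\tau)&=\prod_p\bigg(1-\frac{u_p}{p}\Big(g(u_p)p^{i\tau}+g(-u_p)p^{-i\tau}\Big)
\frac{p^{w/2}-p^{-w/2}}{1+p^{-w}/(p-1)}\bigg)-1 .
\end{align*}
\end{lemma}

\begin{proof}
As $(k,m)=1$, every divisor of $k-m$ is coprime to $km$. Orthogonality therefore
gives $\cS(a,c)=\cS_1-\cS_0$, where
\[
\cS_1=\sum_{k,m}\frac{\alpha(k,m)}{\sqrt{km}}e^{-v^2/4}
\sum_{d:\ ad\mid k-m}\W\Big(\frac{acd}Q\Big),\qquad
\cS_0=\sum_{k,m}\frac{\alpha(k,m)}{\sqrt{km}}e^{-v^2/4}
\sum_{(d,km)=1}\frac{\W(acd/Q)}{\varphi(ad)} .
\]

We start with $\cS_0$. By Lemma \ref{lem:Z}, the only singularity of
$Z_{a,km}(w)$ in $\Rep w>0$ is a simple pole at $w=1$, with residue
$R_{a,km}\ll1$. On the line $\Rep w=1/\ell$ we have
$Z_{a,km}(w)\ll\ell(1+|w|)^2$. Moving the contour to this line, we find that the
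inner sum in $\cS_0$ is
\[
\frac1{2\pi i}\int_{(2)}\hW(w-1)\Big(\frac Q{ac}\Big)^{w-1}Z_{a,km}(w)\,dw
=\hW(0)R_{a,km}+O\Big(\frac{T^2\ell}Q\Big).
\]
By \eqref{eq:trivial} and \eqref{eq:T},
\begin{equation}\label{eq:S0}
\cS_0=\hW(0)\sum_{k,m}\frac{\alpha(k,m)}{\sqrt{km}}e^{-v^2/4}R_{a,km}+O(Q/T^7).
\end{equation}

In $\cS_1$ we write $|k-m|=abd$ and sum over $b$ instead of $d$. The inner sum
becomes
\[
\sum_{b\ge1}\W\Big(\frac{c|k-m|}{bQ}\Big)\frac1{\varphi(ab)}
\sum_{\psi\bmod ab}\overline\psi(k)\psi(m).
\]
Mellin inversion for $\W$ and Fourier inversion for $K$ now give
\[
\cS_1=\frac1{2\pi i}\int_{(1+\theta)}\frac1{2\pi}\int_\R
\hW(-s)\Big(\frac cQ\Big)^sK(s,\tau)
\sum_{b\ge1}\frac1{b^s\varphi(ab)}\sum_{\psi\bmod ab}\cP(\psi;s,\tau)\,d\tau\,ds,
\]
which converges absolutely by \eqref{eq:K1}. By Lemma \ref{lem:GRH} and
\eqref{eq:K1}, the part with $\psi\ne\psi_0$ or $|\tau|>T$ is
\[
\ll\big(cQ^{\eta/2-1}\big)^{1+\theta}\ell^n\le(Q/T^9)^{1+\theta}\ell^n\ll Q/T^7 .
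\]
In the remaining part we expand $\cP$, sum over $b$ and put $w=1+s$. This gives
\[
\sum_{k,m}\frac{\alpha(k,m)}{\sqrt{km}}\,\frac1{2\pi i}\int_{(2+\theta)}
\hW(1-w)\Big(\frac{c\sqrt{km}}Q\Big)^{w-1}Z_{a,km}(w)\,
\frac1{2\pi}\int_{-T}^TK(w-1,\tau)e^{i\tau v}d\tau\,dw .
\]
For each pair $k,m$, move the contour to $\Rep w=1/\ell$. The residue at $w=1$
is $\hW(0)R_{a,km}\big(e^{-v^2/4}+O(e^{-T^2})\big)$, so the residues cancel
\eqref{eq:S0} up to $O(Q/T^7)$. On the new line we apply Lemma \ref{lem:Z}.
Comparison with \eqref{eq:P} shows that
\[
\sum_{k,m}\alpha(k,m)(km)^{w/2-1}e^{i\tau v}
\prod_{p\mid km}\frac{1-p^{-w}}{1+p^{-w}/(p-1)}=\Pi(w,\tau),
\]
so the integrals add up to $(Q/c)\,\cI(a,c)$.
\end{proof}

\subsection{Evaluating \texorpdfstring{$\cI(a,c)$}{I(a,c)}}

\begin{lemma}\label{lem:limit}
We have $\cI(a,c)\ll1$ uniformly for $a\mid c$ and $c\le T$. For fixed $a$ and
$c$, we have $\cI(a,c)\to-\hW(1)B(g)/a$ as $Q\to\infty$.
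\end{lemma}

\begin{proof}
Substitute $w=z/\ell$ and $\tau=\xi/\ell$. Then
\[
\cI(a,c)=\frac1{2\pi i}\int_{(1)}\frac1{2\pi}\int_{-\ell T}^{\ell T}
\frac{e^{-z}}{z^2}\,\Omega(w,\tau)\,\Pi(w,\tau)\,d\xi\,dz,
\]
where $\Omega(w,\tau)=\hW(1-w)\,c^w\cdot wZ_a(w)\cdot wK(w-1,\tau)$. On our line
$|c^w|\le e$, and $wZ_a(w)\ll(1+|w|)^3$ by Lemma \ref{lem:Z}. So \eqref{eq:K2}
and the decay of $\hW$ give
\begin{equation}\label{eq:Omega}
\Omega(w,\tau)\ll\frac{1+|\tau|}{1+|w|}.
\end{equation}
For fixed $a,c,z,\xi$, they also give
$\Omega\to\hW(1)\cdot\zeta(0)a^{-1}\cdot2=-\hW(1)/a$.

Each factor in $1+\Pi$ is $1+O(1/p)$, and it equals $1$ unless
$Q^\delta<p\le Q^4$. Take logarithms, and use partial summation with
$\sum_{p\le x}\log p=x+O(x^{2/3})$, which holds under the Riemann Hypothesis. We
obtain
\[
\log(1+\Pi)=-\int_\R g(u)e^{i\xi u}\big(e^{z|u|/2}-e^{-z|u|/2}\big)du
+O\big(Q^{-\delta/3}T(1+|w|)\big).
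\]
The left side and the integral are both bounded. Hence, with an error of the
same size, $\Pi$ equals
\[
\Psi(z,\xi):=e^{-G(i\xi+z/2)}\,e^{G(i\xi-z/2)}-1 .
\]
By \eqref{eq:Omega}, replacing $\Pi$ by $\Psi$ changes $\cI(a,c)$ by
$O(\ell T^3Q^{-\delta/3})=o(1)$.

As $\sgn\cdot g$ is smooth and compactly supported,
$\Psi\ll\sum_\pm(1+|\xi\pm\frac12\Imp z|)^{-3}$. For either sign we also have
$1+|\tau|\le(1+|w|)(1+|\xi\pm\frac12\Imp z|)$. The new integrand is therefore
\[
\ll|z|^{-2}\sum_\pm\big(1+|\xi\pm\tfrac12\Imp z|\big)^{-2},
\]
which is integrable and independent of $Q$, $a$ and $c$. Thus $\cI(a,c)\ll1$,
and by dominated convergence
\[
\cI(a,c)\to-\frac{\hW(1)}a\cdot\frac1{2\pi i}\int_{(1)}\frac{e^{-z}}{z^2}\,
\frac1{2\pi}\int_\R\Psi(z,\xi)\,d\xi\,dz .
\]
By \eqref{eq:G} and Fourier inversion,
\[
\frac1{2\pi}\int_\R\Psi(z,\xi)\,d\xi
=\beta_-(0)+\beta_+(0)+\int_\R\beta_-(u)\beta_+(-u)e^{zu}du .
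\]
Since $\frac1{2\pi i}\int_{(1)}e^{z(u-1)}z^{-2}dz=\max(u-1,0)$, the two constants
contribute nothing and the last term contributes $B(g)$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:off}}
Insert Lemma \ref{lem:switch} into \eqref{eq:S}. The series
$\sum_c\sum_{a\mid c}1/(ac\varphi(c))$ converges, so Lemma \ref{lem:limit} gives
\[
\frac{\cS}Q=\sum_{c\le T}\sum_{a\mid c}\frac{\mu(a)\mu(c)}{ac\,\varphi(c)}\,
\cI(a,c)+o(1)\ \longrightarrow\ -\mathfrak S\,\hW(1)B(g).
\]
By Lemma \ref{lem:D}, $1+\sqrt\pi\,\cS/D(\W,Q)\to1-B(g)$. \qed

\section{Comparison with the random matrix prediction}\label{sec:RMT}

Let $g=\hat F$ be admissible. To work with ordinary Fredholm determinants, we
regard $\lambda_1,\dots,\lambda_n$ in $g=\sum\lambda_Sg_S$ as complex variables.
All the determinants below are then entire in these variables. We reduce their
Taylor series modulo $\lambda_1^2,\dots,\lambda_n^2$ to obtain identities in
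$\cR$. Besides the basic properties of determinants, we use the formula of
Pincus, Helton and Howe (see \cite{Ehrhardt}): if $X$ and $Y$ are bounded
operators and $XY-YX$ is of trace class, then $e^Xe^Ye^{-X}e^{-Y}-I$ is of trace
class and
\begin{equation}\label{eq:PHH}
\det\big(e^Xe^Ye^{-X}e^{-Y}\big)=e^{\tr(XY-YX)} .
\end{equation}

For a Schwartz function $\phi$, let $\sT(\phi)$ be the operator on
$L^2(0,\infty)$ with kernel $\hat\phi(u-u')$, and put $\sT(1+\phi)=I+\sT(\phi)$.
Let $P$ be the projection onto $L^2(0,1)$, and let $P'=I-P$. The operator
$P\sT(\phi)P$ has a smooth kernel on $[0,1]^2$, so it is of trace class. We
write $\det_P A$ for the determinant of $PAP$ on $L^2(0,1)$.

\begin{lemma}\label{lem:det}
We have $\Delta(F)=\det_P\sT(e^F)$. If $\hat F_\delta=g_\delta$, then
$e^{g(0)}\Delta(F_\delta)\to\Delta(F)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Put $\phi=e^F-1$. The $j$th term in Fredholm's series for $\det_P\sT(e^F)$ is
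\[
\frac1{j!}\int_{[0,1]^j}\det\big(\hat\phi(y_a-y_b)\big)_{a,b}\,d\boldsymbol y
=\frac1{j!}\int_{\R^j}\prod_{a=1}^j\phi(x_a)\,
\det\Big(\int_0^1e^{2\pi i(x_b-x_a)y}dy\Big)_{a,b}\,d\vecx .
\]
To see this, insert the Fourier integral with variable $x_a$ in row $a$, move
the factor $e^{2\pi ix_ay_a}$ to column $a$, and integrate column $b$ over
$y_b$. The last determinant is $W^{(j)}(\vecx)$, since the phases
$e^{\pi i(x_b-x_a)}$ cancel. This proves the first claim.

In $\cR$ we have $\hat\phi=\sum_{j=1}^ng^{*j}/j!$, and so
\[
\log\Delta(F)-g(0)=\sum_{j=2}^n\frac{g^{*j}(0)}{j!}
+\sum_{j=2}^n\frac{(-1)^{j-1}}j\tr\big(P\sT(\phi)P\big)^j .
\]
The Hilbert--Schmidt norm of $P\sT(\phi)P$ is at most $\|\hat\phi\|_{L^2}$, so
the right side is continuous in $g\in L^2(-4,4)$. The second claim follows,
because $g_\delta\to g$ in $L^2$ and $g_\delta(0)=0$.
\end{proof}

\begin{proposition}\label{prop:RMT}
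If $g=\hat F$ is admissible and vanishes near $0$, then
\[
\Delta(F)=e^{V(g)}\big(1-B(g)\big).
\]
\end{proposition}

\begin{proof}
For Schwartz functions $\phi_1,\phi_2$, the operator
$\sT(\phi_1\phi_2)-\sT(\phi_1)\sT(\phi_2)$ has kernel
\begin{equation}\label{eq:hankel}
\int_0^\infty\hat\phi_1(u+y)\,\hat\phi_2(-y-u')\,dy .
\end{equation}
This operator is unchanged if each $\phi_i$ is replaced by $1+\phi_i$. It is a
product of two Hilbert--Schmidt operators, and hence of trace class. It is zero
if $\hat\phi_1$ vanishes on $(0,\infty)$ or if $\hat\phi_2$ vanishes on
$(-\infty,0)$.

Write $F=F_++F_-$, where $\hat F_\pm$ is the restriction of $g$ to $\pm u>0$.
Both are Schwartz functions. Put $A_\pm=\sT(F_\pm)$. The previous paragraph
shows that $\sT(e^{rF_-+r'F_+})=e^{rA_-}e^{r'A_+}$ for all real $r,r'$. Consider
\[
\sM=e^{-A_+}\,\sT(e^F)\,e^{-A_-}=e^{-A_+}e^{A_-}e^{A_+}e^{-A_-}.
\]
We record three facts about $\sM$.

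First, $PA_+=PA_+P$ and $A_-P=PA_-P$, and both operators have trace $0$. On
$L^2(0,1)$ we therefore have $P\sM P=e^{-PA_+P}\,P\sT(e^F)P\,e^{-PA_-P}$, and
$\det_P\sM=\Delta(F)$ by Lemma \ref{lem:det}.

Second, $A_-A_+-A_+A_-=\sT(F_+F_-)-\sT(F_+)\sT(F_-)$ has trace $V(g)$ by
\eqref{eq:hankel}. So $\det\sM=e^{V(g)}$ by \eqref{eq:PHH}.

Third, $\sM^{-1}=\sT(e^{F_--F_+})\sT(e^{F_+-F_-})=I-\sH$, where by
\eqref{eq:hankel} the kernel of $\sH$ is
\[
\sH(u,u')=\int_0^\infty\beta_-(u+y)\,\beta_+(-y-u')\,dy .
\]

Now $\sM P+P'=\sM(P+\sM^{-1}P')$, and both $\sM P+P'$ and $P+\sM^{-1}P'$ are
block triangular. Taking determinants gives the Borodin--Okounkov identity
\[
\Delta(F)=e^{V(g)}\det(I-P'\sH P').
\]
A product of two values of the kernel of $P'\sH P'$ involves four values of
$\beta_\pm$ at points of absolute value at least $1$. Since $\eta<4$, every such
product vanishes in $\cR$ by \eqref{eq:support}. Fredholm's series thus stops
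after two terms, and
\[
\det(I-P'\sH P')=1-\int_1^\infty\sH(u,u)\,du=1-B(g). \qedhere
\]
\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{thm:main}}
Let $g=\hat F$ be admissible. Applying Lemma \ref{lem:wick} and Propositions
\ref{prop:off} and \ref{prop:RMT} to $g_\delta$, we get
\[
\lim_{Q\to\infty}\E\,e^{X(g_\delta)}
=e^{V(g_\delta)}\big(1-B(g_\delta)\big)=\Delta(F_\delta).
\]
Lemma \ref{lem:cut} then gives
\[
\limsup_{Q\to\infty}\big|\E\,e^{N(F)}-e^{g(0)}\Delta(F_\delta)\big|\ll\delta .
\]
Let $\delta\to0$ and use Lemma \ref{lem:det}. This proves Proposition
\ref{prop:main}, and with it Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:general}
If $|f(\vecx)|\le\prod_jh_j(x_j)$, then Lemma \ref{lem:moments}(b) and
H\"older's inequality give
$\mathcal L_1(f,\W,Q)/D(\W,Q)\ll\prod_j\|h_j\|_*$, uniformly for large $Q$.
Theorem \ref{thm:main} therefore extends by approximation in two ways. First, in
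place of the Schwartz condition it is enough that $f_j$ be continuous with
$\|f_j\|_*<\infty$. For this, replace $f_j(x)$ by $f_j(x)\phi(\epsilon x)$,
where $\hat\phi\in C_c^\infty$ and $\phi(0)=1$, and let $\epsilon\to0$. Second,
as noted in \cite{CL} for even functions, $f$ may be any Schwartz function with
$\hat f$ supported in $\sum|u_j|<4$. Indeed, by a partition of unity such an $f$
is a limit, in the Schwartz topology, of finite sums of the products in Theorem
\ref{thm:main}.
\end{remark}

\end{document}
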